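# Non-factorizable effects in $B$–$\overline B$ mixing beyond next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the non-factorizable part of the $B$–$\overline B$ bag parameter in the heavy quark effective theory sum rule, where it has so far been known to order $\alpha_s$. We calculate the terms $\alpha_s^{k+1}\beta_0^k$ for all $k$, including those linear in the strange quark mass. The four-loop term $\beta_0\alpha_s^2$ is given in closed form. For a massless light quark, conformal symmetry then fixes the complete $\alpha_s^2$ spectral density up to one constant, which we do not calculate. The new term lowers $\hat B_{B_d}$ by about $1.5\%$ and $\hat B_{B_s}$ by about $2.2\%$. The change in their ratio is as large as its quoted uncertainty.

## I. Introduction

The mass differences of the neutral $B$ mesons test the Standard Model at loop level. Their hadronic input is the decay constant and the bag parameter. The latter equals one if the four-quark operator factorizes into two currents, so the task is to calculate the gluon exchange between these currents.

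Soft gluon exchange was estimated in quark models by Melikhov and Nikitin [1] and by Hiorth and Eeg [2]. The latter authors also included chiral and $1/m_b$ corrections, and found $\hat B_{B_d}=1.51\pm0.09$ and $\hat B_{B_s}=1.40\pm0.16$. Lattice QCD has since reached a precision of about $4\%$ [3].

The most precise analytic results come from three-point sum rules [4] in heavy quark effective theory (HQET). Grozin, Klein, Mannel and Pivovarov calculated the non-factorizable spectral density at order $\alpha_s$, which involves three loops [5]. Kirk, King, Lenz and Rauh extended this to other operators [6] and to the strange quark mass [7].

The matching of QCD to HQET is known at next-to-next-to-leading order (NNLO) [8, 9]. The corresponding correction to the sum rule involves four-loop vertex diagrams, and it is left as an unknown, $x_l^{(2)}$, in [9]. To our knowledge no part of it has been calculated.

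In this paper we calculate the part of $x_l^{(2)}$ proportional to the number of light flavours, and its analogue at every higher order. We use the large-$\beta_0$ method [10], which has previously been applied to heavy-light currents [11] and their two-point function [12]. The calculation is possible because all three operators lie on one line in coordinate space. This reduces the hardest diagram to a first-order differential equation. The main results are Eqs. (15), (18), (24) and (27).

## II. $B$–$\overline B$ mixing and the static sum rule

For $N$ colours the bag parameter is defined by
$$
\langle B|(\bar q_L\gamma^\mu b_L)(\bar q_L\gamma_\mu b_L)|\overline B\rangle=\tfrac12\left(1+\tfrac1N\right)f_B^2M_B^2\,B(\mu).
\tag{1}
$$
We write
$$
\bar\alpha=\frac{\alpha_s(\mu)}{4\pi},\qquad \beta_0=\frac{11N-2n_l}{3},\qquad \beta=\beta_0\bar\alpha,\qquad C=\frac{N-1}{2N},
$$
where $n_l$ is the number of light flavours. The invariant $\hat B$ is defined by $B(\mu)=\hat B\,\alpha_s^{6C/\beta_0}[1+O(\alpha_s)]$.

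The leading HQET operator is $\tilde Q=(\bar q_L\gamma^\mu h_+)(\bar q_L\gamma_\mu h_-)$, with bag parameter $\tilde B$. Let $K(a,b)$ be the correlator of $\tilde Q(0)$ with two pseudoscalar currents at Euclidean times $-a$ and $b$. We normalize it so that the factorizable diagrams give $\Pi(a)\Pi(b)$, where $\Pi$ is the two-point function. At lowest order, $\Pi(a)\propto a^{-3}(1+ma/2)$ for a light quark of mass $m$.

Let $\rho(\omega_1,\omega_2)$ and $\rho(\omega)$ be the inverse Laplace transforms of $K$ and $\Pi$, and put
$$
\Delta(\omega_1,\omega_2)=\frac{\rho(\omega_1,\omega_2)}{\rho(\omega_1)\rho(\omega_2)}-1 .
\tag{2}
$$
In the sum rule of [6, 7], the perturbative part of $\tilde B-1$ is $\Delta(\omega,\omega)$ at the residual meson energy $\omega=\bar\Lambda+m$. In [5] it is an average of $\Delta$ below a continuum threshold. Both rest on quark-hadron duality, but the calculation of $\Delta$ does not.

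The terms with the highest power of $n_l$, and hence of $\beta_0$, come from quark loops inserted into a single gluon line. They follow from a standard formula [10–12] with two ingredients:

- $\bar\alpha A(u)$ is the one-gluon correction in four dimensions, with the gluon propagator replaced by $(k^2)^{-1-u}$.
- $f(\varepsilon)$ is the coefficient of $g^2\int d^dk\,(2\pi)^{-d}k^{-4}$ in its logarithmic divergence. Angular averages and Dirac algebra are done in $d=4-2\varepsilon$ dimensions.

The sum of these terms in the $\overline{\rm MS}$ scheme is
$$
\frac1{\beta_0}\int_0^\infty\! du\,e^{-u/\beta}\left[(e^{5/3}\mu^2)^uA(u)-\frac{f(0)}u\right]
+\frac1{\beta_0}\int_{-\beta}^0\frac{d\varepsilon}{\varepsilon}\,\big[G(\varepsilon)f(\varepsilon)-f(0)\big],
\tag{3}
$$
$$
G(\varepsilon)=\frac{\Gamma(4-2\varepsilon)}{6\,\Gamma(1+\varepsilon)\Gamma^3(2-\varepsilon)}=1-\tfrac23\varepsilon-\varepsilon^2+\dots
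$$
The first integral is understood as a series in $\beta$. The anomalous dimension is $-2\bar\alpha\,G(-\beta)f(-\beta)$.

We use the usual evanescent operators [8, 13]. Thus $\gamma_\mu\gamma_\nu\gamma_\rho\otimes\gamma^\mu\gamma^\nu\gamma^\rho\to X\,\gamma_\mu\otimes\gamma^\mu$ with $X=16-4\varepsilon$, and the colour-crossed operator is replaced by the original one.

In Feynman gauge, a gluon between the two bilinears of $\tilde Q$ contributes $(d-2)C$ if it joins the heavy lines. It contributes $C$ for each of the two heavy-light pairs, and $-CX/d$ if it joins the light lines. In QCD each pair of like fields gives $-CX/d$, and each of the two unlike pairs gives $C(6d-4-X)/d$. The totals in HQET and QCD are
$$
\tilde f(\varepsilon)=-2C\varepsilon\,\frac{3-\varepsilon}{2-\varepsilon},\qquad
f(\varepsilon)=-4C\,\frac{3+\varepsilon}{2-\varepsilon}.
\tag{4}
$$
These reproduce the $n_l$ terms of the two-loop anomalous dimensions given in [9, 13]. It remains to find $A(u)$.

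## III. Gluon exchange in coordinate space

We first take $m=0$. We work with $0<u<\frac12$ and continue in $u$ afterwards.

The currents sit at $x_1=-an$ and $x_2=bn$, where $n$ is the time direction, and we put $c=a+b$. Let $P(z)=1/(4\pi^2z^2)$, $S_\mu=-\partial_\mu P$ and $S=\gamma_\mu S_\mu$. The modified gluon propagator is
$$
\delta_{\mu\nu}\,\frac{c_u}{4\pi^2}\,D(z),\qquad D(z)=(z^2)^{u-1},\qquad c_u=\frac{\Gamma(1-u)}{4^u\,\Gamma(1+u)} .
$$

Each loop consists of a light propagator and a Wilson line. To first order in the gluon field it equals $S(x)[1+ig\Phi(x)]$, with
$$
\Phi(x)=\int d^4z\,V_\mu(x;z)A_\mu(z)-\int_0^xdz_\mu A_\mu,\qquad V_\mu=S(x)^{-1}S(x-z)\gamma_\mu S(z).
\tag{5}
$$
At this order $\Phi$ is gauge invariant.

By the Fierz identity, $\tilde Q$ couples the light quarks to a symmetric colour state with spin zero. The colour factor is therefore $t^a\otimes t^a=C$. The spin projection is $M_1\otimes M_2\to\frac14{\rm Tr}\,\tilde M_1M_2$, where the tilde reverses the order of the Dirac matrices. Hence
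$$
\frac{K(a,b)}{\Pi(a)\Pi(b)}=1-4C\bar\alpha\,c_u\,T(a,b),\qquad T=\tfrac14{\rm Tr}\,\langle\tilde\Phi(x_1)\Phi(x_2)\rangle,
\tag{6}
$$
where the contraction is made with $D$. The function $T$ is symmetric and homogeneous of degree $2u$. We write $T=Z+Y$, where $Y$ is the exchange between the two light quarks and $Z$ is the rest.

All diagrams will be expressed through
$$
I(a,b)=\frac1{\pi^2}\int\frac{d^4z\;D(z-x_2)}{z^2(z-x_1)^2},
\tag{7}
$$
which is evaluated in Appendix A.

A Wilson line couples only to the spin-averaged current
$$
j_\mu=\tfrac14{\rm Tr}\,V_\mu=4\pi^2x^2\,[S_\mu(z)P(x-z)+P(z)S_\mu(x-z)].
$$
Its time component is obtained by displacing the two ends of the quark line along $n$. This gives
$$
Z=\frac{c^{2u}-a^{2u}-b^{2u}}{2u(1-2u)}+W(a,b)+W(b,a),\qquad
W(a,b)=-\frac{a^2}4\int_0^bdt\,(2\partial_a-\partial_t)I(a,t).
\tag{8}
$$
The first term is the exchange between the Wilson lines.

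In the trace for $Y$, the factors $S(x_i)^{-1}$ are adjacent and give $-4\pi^4a^3b^3$. Using $\gamma_\mu SS'\gamma_\mu=4S\cdot S'$, we find
$$
Y=-a^3b^3\,\partial_1\!\cdot\!\partial_2F,\qquad
F=16\pi^4\!\int\! d^4z\,d^4z'\,P(x_1-z)\,S_\nu(z)\,D(z-z')\,S_\nu(z')\,P(x_2-z').
\tag{9}
$$
A Laplacian removes one integration:
$$
\Box_2F=-\frac1{2b^3}(\partial_a-\partial_b)I(a,b).
$$

Now let $\vartheta_a=a\partial_a$, let $\vartheta_b=b\partial_b$, and let $-\Lambda$ be the Laplacian on the three-sphere. For any rotationally invariant function of $x_1$ and $x_2$, evaluated at antiparallel points,
$$
a^2\Box_1=\vartheta_a(\vartheta_a+2)-\Lambda,\qquad b^2\Box_2=\vartheta_b(\vartheta_b+2)-\Lambda,\qquad ab\,\partial_1\!\cdot\!\partial_2=-\vartheta_a\vartheta_b-\Lambda .
$$
Eliminating $\Lambda$ gives two identities:
$$
\begin{aligned}
(\vartheta_a-\vartheta_b)\,ab\,\partial_1\!\cdot\!\partial_2&=\vartheta_a\,b^2\Box_2-\vartheta_b\,a^2\Box_1,\\
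(\vartheta_a-\vartheta_b)(\vartheta_a+\vartheta_b+2)&=a^2\Box_1-b^2\Box_2 .
\end{aligned}
\tag{10}
$$
The first turns (9) into
$$
(\vartheta_a-\vartheta_b)Y=\tfrac12a^3b\,\partial_a(\partial_a-\partial_b)I(a,b)-(a\leftrightarrow b).
\tag{11}
$$

The only homogeneous solution of degree $2u$ is $(ab)^u$. Near the origin the field generated by the second loop is $O(|z|^{2u-1})$, while $|V(x_1;z)|\le{\rm const}\cdot a^3|z|^{-3}|z-x_1|^{-3}$. Rescaling $z$ by $a$ shows that $Y=O(a^{2u})$ as $a\to0$. The homogeneous solution is therefore absent, and (11) determines $Y$.

For $x=a/b<1$, Eqs. (8) and (11) give a convergent expansion
$$
b^{-2u}\,T=\sum_{k\ge0}t_k\,x^{2u+k}+c_2x^2+\sum_{p\ge3}(c_p+d_p\ln x)\,x^p .
\tag{12}
$$
The separate diagrams are tabulated in Appendix B. With $\nu_p=\binom{u-1}{p-2}$ and $(z)_k=\Gamma(z+k)/\Gamma(z)$, their sum is
$$
\begin{aligned}
t_0&=\left(\tfrac12-u\right)M(u)-\frac1{1-2u}-\frac1{4(1-u)}-\frac3{4(1+u)},\\
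t_k&=\frac{(-1)^k(k+2)!\,(k-1+2u)}{4\,(1+u)_{k+1}(k+u)(k+2u)}\qquad(k\ge1),\\
c_2&=-\frac3{4(3-u)},\qquad d_p=\frac{u\,(p-2)(p+1-2u)\,\nu_p}{2(p-u)(p-2u)} .
\end{aligned}
\tag{13}
$$
The function $M(u)$ is given in (A4). The coefficients $c_p$ with $p\ge3$ will not be needed.

The terms linear in $x$ cancel between diagrams, as gauge invariance requires. The poles at $u=0$ also cancel, in agreement with $\tilde f(0)=0$.

## IV. The spectral density

If $K$ is homogeneous of degree $-\lambda$, then
$$
K(x,1)=\Gamma(\lambda)\int_0^\infty\frac{dy\;\rho(1,y)}{(x+y)^{\lambda}} .
$$
This is a generalized Stieltjes transform. Its inverse is [14]
$$
\rho(1,y)=\frac1{\Gamma(\lambda-1)}\oint\frac{dx}{2\pi i}\,(x+y)^{\lambda-2}K(x,1),
\tag{14}
$$
where the contour starts and ends at $-y$ and encircles the origin counterclockwise.

For $y<1$ the contour lies inside the unit disc, so we may integrate (12) term by term. Each power $a^{-r}b^{-s}$ becomes $\omega_1^{r-1}\omega_2^{s-1}/[\Gamma(r)\Gamma(s)]$. In our case $K\propto T/(ab)^3$ and $\lambda=6-2u$, so the terms $c_p$ with $p\ge3$ drop out. By (A2), $T$ is no more singular than $(1+x)^{u-1}$ at $x=-1$. The density is therefore continuously differentiable at $y=1$.

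Inserting the result into (3), we obtain for $y=\omega_2/\omega_1\le1$
$$
\boxed{\;\Delta=-\frac C{\beta_0}\int_0^\infty\!du\,e^{-u/\beta}\left(\frac{e^{5/3}\mu^2}{4\omega_1\omega_2}\right)^{\!u}w(y,u)-\frac{2C}{\beta_0}\int_{-\beta}^0\!d\varepsilon\,G(\varepsilon)\,\frac{3-\varepsilon}{2-\varepsilon}\;}
\tag{15}
$$
with
$$
w(y,u)=16\,\frac{\Gamma(1-u)}{\Gamma(1+u)}\Bigg[\sum_{k\ge0}\frac{t_k\,y^{k+u}}{(k+2)!\,\Gamma(3-2u-k)}+\frac{c_2\,y^{2-u}}{\Gamma(5-2u)}+\sum_{p\ge3}\frac{(-1)^p(p-3)!\,d_p\,y^{p-u}}{\Gamma(p+3-2u)}\Bigg].
\tag{16}
$$
The terms of both series behave as $k^{u-5}$ at $y=1$. Values for $y>1$ follow by symmetry.

We now expand $w=w_0+u\,w_1(y)+\dots$. From (13) and (A4),
$$
t_0=\frac{\pi^2}3-2+u\left(3\zeta_3-\frac{2\pi^2}3-\frac32\right)+O(u^2).
$$
At $u=0$ the terms $t_2$ and $c_2$ cancel, so $w_0=4\pi^2/3-8$. At the next order,
$$
\begin{aligned}
w_1(y)={}&12\zeta_3+\frac{4\pi^2}3-30+\left(w_0+\frac{y^2}3\right)\ln y-4y-\frac{35}{36}y^2\\
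&+8\sum_{k\ge3}\frac{y^k}{k^3}\left[\frac1{(k+1)(k-2)}+\frac1{(k-1)(k+2)}\right].
\end{aligned}
$$
Partial fractions give the closed form
$$
\begin{aligned}
w_1(y)={}&12\zeta_3+\frac{4\pi^2}3-\frac{197}6-8\,{\rm Li}_3(y)+\left(w_0+\frac{y^2}3\right)\ln y\\
&-\frac{(1-y)^2(1+10y+y^2)}{3y^2}\ln(1-y)-\frac1{3y}+\frac{77}9y-\frac{11}{18}y^2 ,
\end{aligned}
\tag{17}
$$
and $w_1(1)=4\zeta_3+4\pi^2/3-227/9$.

The last term of (15) equals $-C(3\bar\alpha+\frac34\beta_0\bar\alpha^2+\dots)$. With $L=\ln[\mu^2/(4\omega_1\omega_2)]$, the density on the diagonal is
$$
\boxed{\;\Delta(\omega,\omega)=-C\bar\alpha\left(\frac{4\pi^2}3-5\right)-C\beta_0\bar\alpha^2\left[4\zeta_3+\frac{32\pi^2}9-\frac{1361}{36}+\left(\frac{4\pi^2}3-8\right)L\right]+\dots\;}
\tag{18}
$$
The bracket equals $2.095+5.159\,L$. Multiplied by $-2C/3$, it is the coefficient of $n_l$ in $x_l^{(2)}$. Adding a term $X_2\varepsilon^2$ to $X$ would shift the bracket by $-X_2/8$, which cancels in $\hat B$.

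There are three checks.

1. The first term of (18) is the three-loop result of [5, 6].

2. Symmetry under $\omega_1\leftrightarrow\omega_2$ requires $w_1'(1)=0$, which we have not imposed. The series gives
$$
w_1'(1)=w_0-4+\tfrac13-\tfrac{35}{18}+8\left(\tfrac{245}{144}-\tfrac{\pi^2}6\right)=0 .
$$
This ties the new four-loop terms to the known three-loop constant.

3. At $u=2$, the propagator $D=z^2$ describes a constant field with $\langle\mathbf B^2\rangle=-12$. In such a field $i\Phi(x)=\pm x^2\,\boldsymbol\sigma\cdot\mathbf B/4$, and hence $T=-\frac34a^2b^2$. This agrees with $c_2$.

The integrals defining $T$ converge for $0<u<2$. At $u=1$ the propagator is a pure gauge, so $T$ vanishes and cancels the pole of $c_u$. The first infrared renormalon is therefore
$$
w(y,u)\simeq\frac6{2-u}.
\tag{19}
$$
It corresponds to the gluon condensate, the effect modelled in [1, 2]. The ratio (2) has no renormalon at $u=\frac12$, although the two-point function has one [12].

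## V. Strange quark mass corrections

To first order in $m$, the propagator $S$ becomes $S+mP$. The heavy quark projector replaces $\gamma\cdot x$ by $|x|$. Consequently $T$ in $K$ is replaced by
$$
T+\tfrac12ma\,T_m(a,b)+\tfrac12mb\,T_m(b,a).
$$
Here $T_m(a,b)$ is calculated like $T$, with $V_\mu(x_1;z)$ replaced by
$$
U_\mu=4\pi^2a^2\,[P(x_1-z)\gamma_\mu S(z)+S(x_1-z)\gamma_\mu P(z)].
$$
Since $\frac14{\rm Tr}\,U_\mu=j_\mu$, the part $Z$ is unchanged, and $T_m=Z+Y_m$.

Put $\varphi_i(z)=P(z)P(x_i-z)$. The definitions and the Dirac equation for $S$ give
$$
\begin{aligned}
\tilde U_\mu&=4\pi^2a^2\,[\,2S_\mu(z)P(x_1-z)+\gamma_\mu\gamma_\nu\partial_\nu\varphi_1],\\
j_\mu(x_i;z)&=4\pi^2x_i^2\,[\,2S_\mu(z)P(x_i-z)+\partial_\mu\varphi_i],\\
\partial_\mu j_\mu(x_i;z)&=\delta(z)-\delta(z-x_i),\\
-\tfrac14{\rm Tr}\,[\gamma_\mu\gamma_\nu\partial_\nu V_\mu(x_2;z)]&=4\pi^2b^3\,\partial_b\Box\varphi_2+b\,\partial_b\delta(z-x_2).
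\end{aligned}
$$
Integrating by parts, we obtain
$$
Y_m=4a^2b^2F+(\vartheta_b-1)J+\tfrac14\left[b^2I(b,a)-b^2I(b,0)+a^2\vartheta_bI(a,b)\right],
\tag{20}
$$
where $J=16\pi^4a^2b^2\int d^4z\,d^4z'\,\varphi_1(z)\,\Box D(z-z')\,\varphi_2(z')$.

We have $\Box D=4u(u-1)(z^2)^{u-2}$. The second identity in (10) then gives
$$
\begin{aligned}
(\vartheta_a-\vartheta_b)\,a^2b^2F&=-\frac{a^2b}{4(1-u)}(\partial_a-\partial_b)I(a,b)-(a\leftrightarrow b),\\
(\vartheta_a-\vartheta_b)\,J&=\frac u2\,a^2b^2\,I(a,b)\big|_{u\to u-1}-(a\leftrightarrow b).
\end{aligned}
\tag{21}
$$
Both functions are $O(a^{2u})$ by the same rescaling as before, so there is again no homogeneous term.

The expansion of $T_m$ has the form (12), except that the logarithms start at $p=2$. The terms linear in $x$ cancel again. From Appendix B,
$$
\begin{aligned}
t^m_0&=t_0+\frac3{2(1-u^2)},\qquad t^m_k=\frac{k+1+u}{1-u}\,t_k\quad(k\ge1),\\
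d^m_p&=\nu_p\,\frac{p^3+(1-6u)p^2+2u(5u-1)p-2u(1-2u+3u^2)}{2(1-u)(p-u)(p-2u)} .
\end{aligned}
\tag{22}
$$

The singularity at $x=-1$ is now at most $(1+x)^{u-2}$, and $\lambda=5-2u$. The density (14) is thus continuous at $y=1$, where the two loops contribute equally. We divide by the factorized density, which contains the factor $1+2m/\omega$. On the diagonal, $w$ in (15) is then replaced by
$$
w_s(u)=w(1,u)+\frac{2m}\omega\,[w_m(u)-w(1,u)],
$$
$$
w_m(u)=8\,\frac{\Gamma(1-u)}{\Gamma(1+u)}\Bigg[\sum_{k\ge0}\frac{t^m_k}{(k+2)!\,\Gamma(2-2u-k)}-\sum_{p\ge2}\frac{(-1)^p(p-2)!\,d^m_p}{\Gamma(p+3-2u)}\Bigg].
\tag{23}
$$
Expanding in $u$ as in Appendix B, we find the mass correction
$$
\boxed{\;\Delta_m(\omega,\omega)=-\frac{2m}\omega\,C\left\{\frac{47}9\,\bar\alpha+\beta_0\bar\alpha^2\left[\frac{1025}{54}-\frac{2\pi^2}3+\frac{47}9L\right]+\dots\right\}\;}
\tag{24}
$$
The first term agrees with the three-loop result of [7], whose Eqs. (2.30) and (2.32) give $r^{(1)}-r^{(0)}=-94/9$ on the diagonal. The second term is new, and its bracket equals $12.40+5.22\,L$.

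## VI. Matching corrections

To obtain $\hat B$ we need the matching to QCD in the same approximation. Diagrams with both ends of the gluon in one meson are absorbed into $f_B$. The other on-shell diagrams are evaluated in Appendix A. They give
$$
A(u)=-6C\,m_b^{-2u}\,\frac{\Gamma(u)\Gamma(1-2u)}{\Gamma(3-u)}\,(2-2u+u^2).
\tag{25}
$$
This includes the second HQET operator, whose matrix element is needed only in factorized form at this order.

We use (3) with $f-\tilde f=-C(6+2\varepsilon+2\varepsilon^2+\dots)$ and $\mu=m_b$, the pole mass. The result is
$$
\frac{B(m_b)}{\tilde B(m_b)}=1-11\,C\bar\alpha-C\beta_0\bar\alpha^2\left(\frac{41}2+2\pi^2\right)+\dots
\tag{26}
$$
The first correction is that of [5]. The second has the $n_l$ coefficient $C(41+4\pi^2)/3$. The same coefficient follows from the two-loop results of [9], by inserting their Eqs. (2.15), (2.16) and (4.5) into their Eq. (4.7). This checks both (4) and (25).

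The $\varepsilon$ integral of $\tilde f$ cancels between the matching and the sum rule. That of $f$ is removed in passing from $B(\mu)$ to $\hat B$. To first order in $1/\beta_0$ and to all orders in $\beta=\beta_0\alpha_s(m_b)/4\pi$, the perturbative part of the sum rule is therefore
$$
\begin{aligned}
\hat B=\alpha_s(m_b)^{-6C/\beta_0}\Bigg\{1-\frac C{\beta_0}\int_0^\infty\!du\,e^{-u/\beta}\bigg[&\,6e^{5u/3}\,\frac{\Gamma(u)\Gamma(1-2u)}{\Gamma(3-u)}(2-2u+u^2)-\frac6u\\
&+\left(\frac{e^{5/3}m_b^2}{4\omega^2}\right)^{\!u}w_s(u)\bigg]\Bigg\}.
\end{aligned}
\tag{27}
$$
This expression does not depend on the choice of evanescent operators. Its pole at $u=\frac12$ comes from the matching alone and signals the $1/m_b$ corrections, which we do not include.

## VII. The remaining terms of order $\alpha_s^2$

We return to $m=0$. The $\bar\alpha^2$ coefficient of $K/(\Pi\Pi)$ is linear in $n_l$. It is therefore the sum of the $\beta_0$ term found above and its value at $\beta_0=0$.

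At $\beta_0=0$ the running of the coupling does not affect this order. The usual conformal Ward identities then hold for the group $SL(2,\mathbb R)$ that preserves the heavy quark line [15]. The currents and $\tilde Q$ have the lowest dimension for their quantum numbers, so they are primary operators. Their two- and three-point functions are fixed up to normalization, which gives
$$
\frac{K(a,b)}{\Pi(a)\Pi(b)}\bigg|_{\beta_0=0}={\rm const}\times\left(\frac{a+b}{\mu ab}\right)^{\delta_c\bar\alpha^2}.
$$
Here $\delta_c\bar\alpha^2$ is the anomalous dimension of $\tilde Q$ minus twice that of the current, evaluated at $\beta_0=0$. This difference vanishes at one loop. Its two-loop value can be read from [9], which also discusses a discrepancy with an earlier calculation.

Under (14), $\ln[(a+b)/(\mu ab)]$ becomes $-\frac1{12}(6L+y^2-8y+6\ln y)$ plus a constant. The complete coefficient of $\bar\alpha^2$ in $\Delta$ is thus
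$$
\Delta^{(2)}=-C\beta_0\left[w_1(y)+w_0\left(L+\tfrac53\right)+\tfrac34\right]-\frac{\delta_c}{12}\left(6L+y^2-8y+6\ln y\right)+\kappa .
\tag{28}
$$
The number $\kappa$ depends only on $N$. We have not calculated it. It is fixed by the limit $a\ll b$, which is a one-scale problem.

The same argument applies at order $\bar\alpha$ to operators with a non-zero one-loop anomalous dimension difference. It explains why the densities of $\tilde Q_2$, $\tilde Q_4$ and $\tilde Q_5$ found in [6] depend on the energies only through the combination multiplying $\delta_c$ in (28).

## VIII. Numerical results

We take $N=3$ and $n_l=4$, with $\mu=1.5$ GeV and $\bar\Lambda=0.5$ GeV as in [6]. We also use $\alpha_s(\mu)=0.35$ and $m_s=0.10$ GeV. Equations (18) and (24) then give these contributions to $\tilde B-1$:

| | order $\alpha_s$ (known) | order $\beta_0\alpha_s^2$ (new) |
|---|---|---|
| $B_d$, $\omega=0.5$ GeV | $-0.076$ | $-0.0135$ |
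| $B_s$, $\omega=0.6$ GeV, Eq. (18) | $-0.076$ | $-0.0095$ |
| $B_s$, mass term, Eq. (24) | $-0.016$ | $-0.0106$ |

The massless term is corrected by less than $20\%$. The strange mass term is corrected by about two thirds. The ambiguity due to the renormalon (19), estimated by its residue with one-loop running, is about $0.006$ for $B_d$.

The two forms of the sum rule first differ at this order. Averaging over $\omega_{1,2}<\omega_c$ with the lowest-order weight, as in [5], turns the bracket in (18) into $5.09+5.159\ln(\mu^2/4\omega_c^2)$. This equals the diagonal value at $\omega\simeq0.75\,\omega_c$. The perturbative two-point sum rule gives $\bar\Lambda=\frac34\omega_c$, so the two forms agree when their parameters are related in this way.

Including condensates, the values found in [6, 7] are $\tilde B_{B_d}=0.910$ and $\tilde B_{B_s}=0.897$. The new terms lower them by $1.5\%$ and $2.2\%$. We apply these shifts to the QCD results of [7], $B_{B_s}(\overline m_b)=0.858^{+0.051}_{-0.052}$ and $B_{B_s}/B_{B_d}=0.987^{+0.007}_{-0.009}$. With $\hat B/B(\overline m_b)=1.52$ we obtain
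$$
\hat B_{B_d}\simeq1.30\pm0.08,\qquad \hat B_{B_s}\simeq1.27\pm0.08,\qquad \hat B_{B_s}/\hat B_{B_d}\simeq0.98 .
\tag{29}
$$
The ratio moves by $-0.0075$. The value of $\xi=f_{B_s}\hat B_{B_s}^{1/2}/(f_{B_d}\hat B_{B_d}^{1/2})$ in [7] moves from $1.201$ to $1.197$.

The errors in (29) are those of [7], and we do not claim to have reduced them. The coefficients we have derived are exact, but their use as an estimate of the full NNLO correction is not. In the matching factor, where both are known, the $\beta_0$ term in (26) is $-112\,\bar\alpha^2$, while the full coefficients of [9] give about $-22\,\bar\alpha^2$. A similar cancellation could occur in the sum rule. Chiral logarithms and $1/m_b$ corrections, both considered in [2], are also not included.

In summary, the non-factorizable sum rule for the bag parameter is now known to all orders in the large-$\beta_0$ limit, through first order in $m_s$. For $B_d$, the perturbative spectral density at NNLO lacks only the constant $\kappa$. For the ratio $\hat B_{B_s}/\hat B_{B_d}$, the size of the new term shows that the NNLO mass correction is needed before a precision below one percent can be relied on.

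## Appendix A: Loop integrals

With projective Feynman parameters, (7) becomes
$$
I=\int d^2\alpha\;\alpha_2^{-u}\,(\alpha_0+\alpha_1+\alpha_2)^{-1-u}\left[\alpha_0\alpha_1a^2+\alpha_0\alpha_2b^2+\alpha_1\alpha_2c^2\right]^{u-1}.
$$
We set $\alpha_0+\alpha_2=1$. The integral over $\alpha_1$ is elementary and gives
$$
I=\frac1u\int_0^1\frac{d\alpha_2\;\alpha_2^{-u}}{(a+\alpha_2b)^2}\left[(\alpha_0a^2+\alpha_2c^2)^u-(\alpha_0\alpha_2b^2)^u\right]
=\frac1u\left[\int_{c^2}^\infty-\int_0^{b^2}\right]\frac{s^u\,ds}{(s-bc)^2}.
\tag{A1}
$$
This is the collinear case of a known one-loop triangle [16]. Integration by parts gives
$$
I(a,b)=\frac{c^{2u-1}-b^{2u-1}}{ua}+(bc)^{u-1}\int_0^{b/c}ds\,\frac{s^{-u}+s^{u-1}}{1-s}.
\tag{A2}
$$
The operator $b\partial_b-(a+2b)\partial_a$ annihilates $bc$, so
$$
[\,b\partial_b-(a+2b)\partial_a]\,I(a,b)=\frac{2(c^{2u}-b^{2u})}{ua^2}.
\tag{A3}
$$

Next we expand the integrand of (A2) in $s$ and integrate over $b$. In terms of Euler's beta function $\mathrm B$,
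$$
\begin{aligned}
M(u)\equiv\int_0^\infty\!dt\,I(1,t)&=-\frac1{2u^2}+\sum_{n\ge0}\frac{\mathrm B(n+2u,1-2u)}{n+u}+\sum_{n\ge1}\frac{\mathrm B(n,1-2u)}{n-u}\\
&=\frac{2\pi^2}3+6\zeta_3u+O(u^2).
\end{aligned}
\tag{A4}
$$
To obtain the expansion, note that the $n=0$ term and $-1/(2u^2)$ together give $\pi^2/3+O(u^2)$. The other terms of the two sums are $n^{-2}[1+u(2H_{n-1}-1/n)]$ and $n^{-2}[1+u(2H_n+1/n)]$, where $H_n$ is the harmonic number. For $u\ge\frac12$, $M$ is defined by analytic continuation.

For the matching we use Minkowski space, with $m_b=1$ and light quarks of zero momentum. Let $\mathcal D=-k^2-2v\cdot k$. The on-shell integrals are
$$
\mathcal M(n,\sigma)=\int\frac{d^4k}{i\pi^2}\,\frac1{\mathcal D^n(-k^2)^\sigma}=\frac{\Gamma(4-n-2\sigma)\,\Gamma(n+\sigma-2)}{\Gamma(n)\,\Gamma(4-n-\sigma)} .
$$
Put $\Gamma_u=\Gamma(u)\Gamma(1-2u)/\Gamma(1-u)$.

The exchange between the two heavy quarks is a scalar vertex at zero momentum transfer, with numerator $4+2k^2-2\mathcal D$. It contributes
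$$
C\,[\,4\mathcal M(2,1+u)-2\mathcal M(2,u)-2\mathcal M(1,1+u)]=-6C\,\Gamma_u .
$$

Each of the two heavy-light exchanges has the numerator $2\hat v\hat k\gamma^\rho+\gamma^\mu\hat k\gamma^\rho\hat k\gamma_\mu$, where a hat denotes contraction with $\gamma$. Tensor reduction gives the vertex
$$
C\,\frac{u\,\Gamma_u}{(1-u)(2-u)}\,(\gamma^\rho+2\hat v\gamma^\rho\hat v).
$$
This vertex joins fields of different mesons, so the pseudoscalar projection is a single trace. In that trace $\hat v\gamma^\rho\hat v\otimes\gamma_\rho\to-2\,\gamma^\rho\otimes\gamma_\rho$.

The exchange between the light quarks is scaleless. The total is $-6C\,\Gamma_u\{1+u/[(1-u)(2-u)]\}$, which is (25).

## Appendix B: Expansion coefficients

For $x=a/b<1$, Eq. (A2) gives
$$
b^{2-2u}I(a,b)=-2(1+x)^{u-1}\ln x+\sum_{p\ge0}e_px^p,\qquad
b^{2-2u}I(b,a)=\sum_{p\ge0}g_px^p+\sum_{k\ge0}h_kx^{2u+k}.
$$
Equation (A3) implies $e_1=(u-1)e_0+1$ and, with $g_{-1}=h_{-1}=0$,
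$$
(p+1-u)g_p+(p+1-2u)g_{p-1}=\frac1u\binom{2u}p,\qquad (k+1+u)h_k+(k+1)h_{k-1}=-\frac{\delta_{k0}}u .
$$
Hence
$$
h_k=-\frac{(-1)^k(k+1)!}{u\,(1+u)_{k+1}},\quad g_0=\frac1{u(1-u)},\quad g_1=-\frac{2(1-u)}{u(2-u)},\quad g_2=\frac{6-12u+9u^2-2u^3}{u(2-u)(3-u)} .
$$

In $W(a,b)$ we write $\int_0^b=\int_0^\infty-\int_b^\infty$. The first integral gives the term $x^{2u}$, and the second is expanded in $a/t$. The function $W(b,a)$ is integrated term by term.

In (11) and (21), the operator $\vartheta_a-\vartheta_b$ multiplies $b^{2u}x^p$ by $2(p-u)$. The first source in (11) is
$$
b^{2u}\left[x-(1-u)x^2+(1-u)^2x^3(1+x)^{u-2}\ln x+\dots\right],
$$
where the dots denote higher powers without logarithms. In the second source, which is subtracted, the coefficients of $x^p$ and $x^{2u+k}$ are
$$
\tfrac12(p+2-2u)\left[\tfrac1u\tbinom{2u}p-(1-u)g_p\right]\qquad\text{and}\qquad-\tfrac12(k+2)\left[\tfrac{\delta_{k0}}u+(1-u)h_k\right].
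$$
The contributions to $b^{-2u}T$ are as follows.

| term | Wilson lines | $W(a,b)$ | $W(b,a)$ | $Y$ |
|---|---|---|---|---|
| $x^{2u}$ | $-\frac1{2u(1-2u)}$ | $(\frac12-u)M-\frac1{4u(1-u)}$ | $-\frac1{4u(1+u)}$ | $\frac1{u(1+u)}$ |
| $x^{2u+k}$, $k\ge1$ | $0$ | $0$ | $-\frac{(k+2)h_k}{4(k+2u)}$ | $\frac{(1-u)(k+2)h_k}{4(k+u)}$ |
| $x$ | $\frac1{1-2u}$ | $-\frac1{1-2u}$ | $\frac{3-u}{2u(2-u)}$ | $-\frac{3-u}{2u(2-u)}$ |
| $x^2$ | $-\frac12$ | $\frac12$ | $\frac{2u-1-(2-u)g_2}4$ | $\frac{(1-u)g_2+1-2u}2-\frac{1-u}{2(2-u)}$ |
| $x^p\ln x$ | $0$ | $\frac{(p-2)\nu_p}{2(p-2u)}$ | $0$ | $-\frac{(1-u)(p-2)\nu_p}{2(p-u)}$ |

The row sums give (13).

For the mass term, (21) gives these coefficients, again in units of $b^{2u}$.

| term | $a^2b^2F$ | $J$ |
|---|---|---|
| $x^{2u+k}$ | $\frac{(1-u)h_k+\delta_{k0}/u}{8(1-u)(k+u)}$ | $\frac{u(k+1+u)h_k}{4(1-u)(k+u)}$ |
| $x$ | $-\frac1{4u(2-u)}$ | $0$ |
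| $x^p\ln x$, $p\ge2$ | $\frac{\nu_p}{4(p-u)}$ | $-\frac{u(p-1-u)\nu_p}{2(1-u)(p-u)}$ |

We insert these into (20) and add the three columns of the first table that make up $Z$. This gives (22).

Through first order in $u$, Eq. (23) becomes
$$
w_m=4(1+2u)\left[t_0+\frac32-u\zeta_3-\sum_{p\ge2}\frac{1+u\sigma_p}{(p-1)p(p+2)}\right],
$$
$$
\sigma_p=H_p-1+\frac1{p-1}+\frac4p-\frac2{p^2}-\frac4{p+1}+\frac2{p+2}.
$$
The sum equals $\frac7{36}+u\left(\zeta_3-\frac{\pi^2}6+\frac{61}{72}\right)$. Therefore
$$
w_m=\frac{4\pi^2}3-\frac{25}9+u\left(4\zeta_3+\frac{2\pi^2}3-\frac{269}{18}\right),\qquad
w_m-w(1,u)=\frac{47}9+u\left(\frac{185}{18}-\frac{2\pi^2}3\right).
$$
Including the factor $e^{u(L+5/3)}$ gives (24).
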